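\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Rcom}{{\sf Rcom}}
\newcommand{\Bim}{{\sf Bim}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\can}{{\rm can}}
\newcommand{\cc}{{\mathfrak C}}
\newcommand{\dd}{{\mathfrak D}}
\newcommand{\pP}{\mathscr{P}}
\newcommand{\qQ}{\mathscr{Q}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[The structure theorem in bicategories]
{A Short Proof of the Galois Structure Theorem in Bicategories}
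\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of G\'omez-Torrecillas
and Vercruysse for comonad-morphisms with adjunction. It rests on one
identity, which exhibits the canonical $2$--cell as a universal arrow,
and it does not use Beck's theorem. The standing purity hypothesis
disappears, and so does one hypothesis of their Joyal-Tierney theorem.
We also make explicit two assumptions that are tacit in the original
statement, and show by examples that both are needed there.
\end{abstract}

\maketitle

\section*{Introduction}

The Galois theories of Hopf algebras \cite{Sch}, of corings with a
grouplike element \cite{Brz}, of comatrix corings \cite{EG} and of pairs
of corings \cite{BEG} all lead to a structure theorem of the same shape:
an induction functor is an equivalence precisely when a canonical map is
bijective and certain exactness conditions hold. G\'omez-Torrecillas and
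Vercruysse \cite{GV} carried this result over to bicategories. A
comonad-morphism with adjunction $(p,q):\dd\to\cc$ and a $0$--cell
$\Omega$ give rise to a pushout functor
$\qQ:\Rcom(\Omega,\dd)\to\Rcom(\Omega,\cc)$, whose right adjoint $\pP$
is a cotensor product. Their main theorem \cite[Theorem 3.13]{GV}
characterizes in three ways when $\qQ$ is an equivalence. It is
accompanied by an extension of the Joyal-Tierney theorem
\cite[Theorem 3.23]{GV}.

The first characterization can also be reached through comonads on
categories. The shortest direct proof known to us is that of
G\'omez-Torrecillas \cite[Section 1]{GT}. It sets up a correspondence
between homomorphisms of comonads and two kinds of coactions, constructs
the right adjoint, verifies a comparison diagram, and then uses three
families of split equalizers: one to present a coalgebra, one to compute
the counit on cofree coalgebras, and one to invert the unit.
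Mesablishvili \cite[Theorem 4.4 and Remark 4.5]{Mes} obtains the same
criterion by quoting Dubuc's correspondence \cite{Dub} and Beck's
theorem. Neither paper treats the other two characterizations. In
\cite{GV} these are proved by interchanging iterated cotensor products
under a purity hypothesis.

In this paper all three are deduced from the single identity
\eqref{eq:key}. It yields the adjunction, the comparison diagram and the
counit on cofree comodules, with no further calculation. The first two
characterizations then come from the two triangle identities, and the
third from the naturality of the unit. Only the first of the three
families of split equalizers remains. We need neither the comonad
structure on the domain of the canonical $2$--cell, nor the fact that
this $2$--cell is a homomorphism, nor the axioms for the left
comonad-morphism on $p$, nor any associativity of cotensor products.

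The statement calls for some care. In \cite{GV} it is made for one
$0$--cell $\Omega$, while the proof of necessity uses comodules of types
$A$ and $B$, the $0$--cells under $\cc$ and $\dd$. That proof also
identifies equalizers of comodules with equalizers of the underlying
$1$--cells. We first prove a version that is valid for each single
$\Omega$ with no such assumption (Theorem~\ref{th:main}). From it we
derive the original conditions (Theorem~\ref{th:original}): they are
sufficient exactly as printed, and necessary under the two assumptions
just described. Section~\ref{se:examples} shows that necessity is false
if either assumption is omitted.

Several ingredients are borrowed. The description of the canonical map
as the cofree lift of a counit, and the construction of the right
adjoint by equalizers, go back to Dubuc \cite{Dub}; see also
\cite[Section 1]{LN}. Diagram \eqref{eq:ladder} appears in
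\cite[Lemma 1.5]{GT} and \cite[Lemma 3.8]{GV}. Lemma~\ref{le:split} and
our use of the triangle identities are standard, and
Theorem~\ref{th:Q} is a variant of Beck's criterion for a comparison
functor to be fully faithful. The splitting argument in
Theorem~\ref{th:JT} follows Janelidze and Tholen \cite{JT} and
\cite{GV}. Our contribution is the reduction of the whole proof to
\eqref{eq:key}, together with the sharper statements and the examples.

Results of \cite{GT}, \cite{GV} and \cite{Mes} are numbered as in the
arXiv versions. Identity morphisms are written $1$.

\section{Basic notions and notation}

Every bicategory is biequivalent to a $2$--category \cite{MP}, so, like
\cite{GV}, we work in a $2$--category $\Bb$. Horizontal composition is
written by juxtaposition, in diagrammatic order: $f:X\to Y$ and
$g:Y\to Z$ compose to $fg:X\to Z$. It binds more tightly than the
vertical composition $\circ$, which is written in the usual order.

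We fix comonads $\cc=(A,c,\Delta_c,\varepsilon_c)$ and
$\dd=(B,d,\Delta_d,\varepsilon_d)$ in $\Bb$. For a $0$--cell $\Omega$,
the category $\Rcom(\Omega,\cc)$ of \emph{comodules} consists of the
$1$--cells $n:\Omega\to A$ with a coassociative and counital coaction
$\rho^n:n\to nc$. Its morphisms are called \emph{colinear}, and they
form sets $\Hom^\cc(n,n')$. The inverse of an invertible colinear
$2$--cell is colinear. Each $m:\Omega\to A$ has a \emph{cofree} comodule
$(mc,m\Delta_c)$, and
\begin{equation}\label{eq:cofree}
\Hom(n,m)\to\Hom^\cc(n,mc),\qquad k\mapsto kc\circ\rho^n,
\end{equation}
is a bijection with inverse $h\mapsto m\varepsilon_c\circ h$. The same
conventions apply to $\dd$.

We use the following textbook facts \cite[IV.1, IV.3, V.5]{ML}. An arrow
$v:Fz\to n$ is \emph{universal} from a functor $F$ to $n$ if
$u\mapsto v\circ Fu$ is a bijection $\Hom(x,z)\to\Hom(Fx,n)$ for all
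$x$. Such arrows are unique up to an isomorphism of $z$, and a choice of
one for each $n$ is the counit of a right adjoint of $F$. Right adjoints
preserve equalizers. A right (left) adjoint is fully faithful if and
only if the counit (unit) is invertible.

A \emph{fork} $(e;f,g)$ consists of parallel arrows $f,g$ and an arrow
$e$ with $f\circ e=g\circ e$. The uniqueness of equalizers takes the
following form.
\begin{itemize}
\item[$(*)$] Let $(u_0,u_1,u_2)$ be a morphism between two forks, with
$u_1$ and $u_2$ invertible. If one of the forks is an equalizer, then
the other is an equalizer if and only if $u_0$ is invertible.
\end{itemize}
A fork is \emph{split} if there are arrows $r,t$ with
\[
r\circ e=1,\qquad t\circ f=1,\qquad t\circ g=e\circ r.
\]
It is then an equalizer, since $e$ is monic and $f\circ h=g\circ h$
implies $h=e\circ r\circ h$. Every functor preserves split forks.

\begin{lemma}\label{le:split}
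A fork in $\Rcom(\Omega,\cc)$ that splits in $\Hom(\Omega,A)$ is an
equalizer in $\Rcom(\Omega,\cc)$. This applies, for every comodule $n$,
to
\[
F_n:\quad\xymatrix{
n\ar[r]^-{\rho^n}&nc\ar@<.5ex>[r]^-{n\Delta_c}
\ar@<-.5ex>[r]_-{\rho^nc}&ncc.}
\]
\end{lemma}

\begin{proof}
A colinear $h$ that equalizes the pair factors uniquely as $e\circ k$ in
$\Hom(\Omega,A)$. Then
$ec\circ\rho\circ k=\rho\circ h=ec\circ kc\circ\rho$, and $ec$ has the
left inverse $rc$, so $k$ is colinear. The fork $F_n$ is split by
$r=n\varepsilon_c$ and $t=nc\varepsilon_c$.
\end{proof}

\section{Equivalences of categories of comodules}

\subsection{The pushout functor and the canonical 2--cell}

A \emph{comonad-morphism with adjunction} $(p,q):\dd\to\cc$ consists of
$1$--cells $p:A\to B$ and $q:B\to A$, of $2$--cells $\eta:1_B\to qp$ and
$\mu:pq\to1_A$ satisfying the triangle identities, and of a $2$--cell
$\alpha:dq\to qc$ such that
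\[
q\Delta_c\circ\alpha=\alpha c\circ d\alpha\circ\Delta_dq,
\qquad q\varepsilon_c\circ\alpha=\varepsilon_dq.
\]
We fix these data. The two axioms for $\alpha$ serve only to define the
\emph{pushout functor}
\[
\qQ:\Rcom(\Omega,\dd)\to\Rcom(\Omega,\cc),\qquad
\qQ x=(xq,\ x\alpha\circ\rho^xq),\quad \qQ h=hq.
\]
Let $L:\Rcom(\Omega,\dd)\to\Hom(\Omega,A)$, $Lx=xq$, be its composite
with the forgetful functor. Composing the cofree adjunction for $\dd$
with $(-)q\dashv(-)p$, we see that $L$ has the right adjoint $Rm=mpd$,
with unit and counit
\[
\chi_x=x\eta d\circ\rho^x:x\to xqpd,\qquad m\epsilon:mpdq\to m,
\quad\mbox{where }\epsilon=\mu\circ p\varepsilon_dq.
\]
The word \emph{adjunct} always refers to $L\dashv R$. Thus a colinear
$h:x\to Rm$ and a $2$--cell $k:xq\to m$ are adjuncts when
$k=m\epsilon\circ hq$, or equivalently $h=Rk\circ\chi_x$. Put
\begin{align*}
\varphi&=\mu c\circ p\alpha:pdq\to c,\\
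\gamma&=d\eta d\circ\Delta_d:d\to dqpd,\\
\lambda&=\varphi pd\circ p\gamma:pd\to cpd.
\end{align*}
In \cite{GV}, $\varphi$ is the canonical $2$--cell $\ul{\can}$ and
$\lambda$ is the left $\cc$--coaction on $pd$. For $y:\Omega\to B$ we
have $\chi_{yd}=y\gamma$. Hence $m\lambda=R(m\varphi)\circ\chi_{Rm}$,
that is, \emph{$m\lambda:Rm\to R(mc)$ is the adjunct of $m\varphi$}.

\begin{lemma}\label{le:key}
Let $m:\Omega\to A$ be a $1$--cell and let $h:x\to Rm$ be colinear, with
adjunct $k$. Then
\begin{equation}\label{eq:key}
m\varphi\circ hq=kc\circ\rho^{\qQ x}.
\end{equation}
In particular, $m\varphi:\qQ Rm\to mc$ is colinear and is a universal
arrow from $\qQ$ to $mc$.
\end{lemma}

\begin{proof}
The interchange law and the counit law for $\dd$ give
\[
\epsilon c\circ pd\alpha\circ p\Delta_dq
=\mu c\circ p\alpha\circ p\varepsilon_ddq\circ p\Delta_dq=\varphi.
\]
So $m\varphi=m\epsilon c\circ\rho^{\qQ Rm}$, which is colinear by
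\eqref{eq:cofree}. Composing with the colinear $2$--cell $hq$ gives
\eqref{eq:key}. That identity says that $h\mapsto m\varphi\circ\qQ h$ is
the bijection $h\mapsto k$ followed by the bijection \eqref{eq:cofree}.
\end{proof}

\subsection{The pullback functor}

The \emph{equalizer condition} holds at $\Omega$ if, for each
$n\in\Rcom(\Omega,\cc)$, there is an equalizer
\begin{equation}\label{eq:cotensor}
\xymatrix{\pP n\ar[r]^-{e_n}&npd\ar@<.5ex>[rr]^-{n\lambda}
\ar@<-.5ex>[rr]_-{\rho^npd}&&ncpd}
\end{equation}
in $\Rcom(\Omega,\dd)$. The comodule $\pP n$ is the cotensor product
$n\bullet^c(pd)$, and $\pP$ is called the \emph{pullback functor}. It
acts on a morphism $f:n\to n'$ by $e_{n'}\circ\pP f=Rf\circ e_n$.

\begin{proposition}\label{pr:adjunction}
Let $n\in\Rcom(\Omega,\cc)$.
\begin{enumerate}[(1)]
\item A colinear $h:x\to npd$ equalizes $n\lambda$ and $\rho^npd$ if and
only if its adjunct $k:\qQ x\to n$ is colinear.
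\item Under the equalizer condition, $\qQ\dashv\pP$. The counit $\nu_n$
is the adjunct of $e_n$, the unit $\zeta$ satisfies
$e_{\qQ x}\circ\zeta_x=\chi_x$, and
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix{
\qQ\pP n\ar[r]^-{e_nq}\ar[d]_{\nu_n}
&npdq\ar@<.5ex>[rr]^-{n\lambda q}\ar@<-.5ex>[rr]_-{\rho^npdq}
\ar[d]^{n\varphi}&&ncpdq\ar[d]^{nc\varphi}\\
n\ar[r]_-{\rho^n}
&nc\ar@<.5ex>[rr]^-{n\Delta_c}\ar@<-.5ex>[rr]_-{\rho^nc}&&ncc}}
\end{equation}
is a morphism of forks in $\Rcom(\Omega,\cc)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ul{(1)}. The adjunct of $\rho^npd\circ h=R\rho^n\circ h$ is
$\rho^n\circ k$. The adjunct of $n\lambda\circ h$ is $n\varphi\circ hq$,
which is $kc\circ\rho^{\qQ x}$ by \eqref{eq:key}.

\ul{(2)}. By (1), the adjunct $\nu_n$ of $e_n$ is colinear, and sending
$u$ to the adjunct $\nu_n\circ\qQ u$ of $e_n\circ u$ is a bijection
$\Hom^\dd(x,\pP n)\to\Hom^\cc(\qQ x,n)$. It is natural because passage
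to adjuncts is natural. It sends $\zeta_x$ to $1$, so
$e_{\qQ x}\circ\zeta_x=\chi_x$.

When $m$ is a comodule and $k$ is colinear, \eqref{eq:key} reads
$m\varphi\circ hq=\rho^m\circ k$. For $(m,h,k)=(n,e_n,\nu_n)$ this is
the left square of \eqref{eq:ladder}. For
$(m,h,k)=(nc,n\lambda,n\varphi)$ it is the square containing
$n\Delta_c$. The remaining square is the interchange law.
\end{proof}

The adjunct of $\chi_x$ is an identity, so $\chi_x$ equalizes the pair
in \eqref{eq:cotensor} for $n=\qQ x$. Taking $\Omega=B$ and $x=d$, we
obtain a fork
\[
\Gamma:\quad\xymatrix{d\ar[r]^-{\gamma}&dqpd
\ar@<.5ex>[rr]^-{dq\lambda}\ar@<-.5ex>[rr]_-{\rho^{dq}pd}&&dqcpd,}
\qquad \rho^{dq}=d\alpha\circ\Delta_dq.
\]
For any $y:\Omega\to B$, the fork $y\Gamma$ consists of $\chi_{yd}$ and
the pair in \eqref{eq:cotensor} for $n=\qQ(yd)$.

\subsection{The structure theorems}

In this subsection $\Omega$ is any $0$--cell at which the equalizer
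condition holds. We call $\varphi$ \emph{$\Omega$--invertible} if
$m\varphi$ is invertible for every $m:\Omega\to A$. The next three
theorems correspond to Theorems 3.10, 3.12 and 3.13 of \cite{GV}.

\begin{theorem}\label{th:P}
The functor $\pP$ is fully faithful if and only if
\begin{itemize}
\item[(W)] $\varphi$ is $\Omega$--invertible and $\qQ$ preserves the
equalizers \eqref{eq:cotensor}.
\end{itemize}
\end{theorem}

\begin{proof}
Both $m\varphi$ and $\nu_{mc}$ are universal arrows from $\qQ$ to $mc$,
so they differ by an isomorphism. Hence $\varphi$ is
$\Omega$--invertible if $\nu$ is invertible. Suppose now that $\varphi$
is $\Omega$--invertible. The lower row of \eqref{eq:ladder} is the
equalizer $F_n$. By $(*)$, the upper row is an equalizer if and only if
$\nu_n$ is invertible.
\end{proof}

Since $F_n$ is also an equalizer in $\Hom(\Omega,A)$, the same proof
shows that one may replace $\qQ$ by $L$ in (W).

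\begin{theorem}\label{th:Q}
The functor $\qQ$ is fully faithful if and only if $y\Gamma$ is an
equalizer in $\Rcom(\Omega,\dd)$ for every $y:\Omega\to B$.
\end{theorem}

\begin{proof}
As $e_{\qQ(yd)}\circ\zeta_{yd}=y\gamma$, the fork $y\Gamma$ is an
equalizer if and only if $\zeta_{yd}$ is invertible. It remains to show
that $\zeta$ is invertible once it is so on cofree comodules. Let $x$ be
a $\dd$--comodule. The fork $F_x$ splits in $\Hom(\Omega,B)$, so
$\qQ F_x$ splits in $\Hom(\Omega,A)$. By Lemma~\ref{le:split} both are
equalizers, and hence so is $\pP\qQ F_x$. Now apply $(*)$ to
$(\zeta_x,\zeta_{xd},\zeta_{xdd}):F_x\to\pP\qQ F_x$.
\end{proof}

\begin{theorem}\label{th:main}
Let $(p,q):\dd\to\cc$ be a comonad-morphism with adjunction, and let the
equalizer condition hold at $\Omega$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\qQ$ and $\pP$ are inverse equivalences between
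$\Rcom(\Omega,\dd)$ and $\Rcom(\Omega,\cc)$;
\item {\rm(W)} holds and $\qQ$ reflects isomorphisms;
\item {\rm(W)} holds and $\pP\qQ x\cong x$ for each
$x\in\Rcom(\Omega,\dd)$, not necessarily naturally;
\item {\rm(W)} holds and $y\Gamma$ is an equalizer in
$\Rcom(\Omega,\dd)$ for every $y:\Omega\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:P}, each statement implies that (W) holds and that
$\nu$ is invertible, so we assume this. Then (i) says that $\zeta$ is
invertible. It clearly implies (ii) and (iii), and it is equivalent to
(iv) by Theorem~\ref{th:Q}.

$\ul{(ii)\Rightarrow(i)}$. Since $\nu_{\qQ x}\circ\qQ\zeta_x=1$, the
morphism $\qQ\zeta_x$ is invertible. Hence so is $\zeta_x$.

$\ul{(iii)\Rightarrow(i)}$. Since $\pP\nu_n\circ\zeta_{\pP n}=1$, the
unit is invertible at each $\pP n$, and every $x$ is isomorphic to such
an object.
\end{proof}

\subsection{Galois comonad-morphisms}

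We now pass to the wording of \cite{GV}. If the pair in $\Gamma$ has an
equalizer $E=(dq)\bullet^c(pd)$ in $\Hom(B,B)$, then $\gamma$ induces a
$2$--cell $\ol{\can}:d\to E$. One calls $(p,q)$ \emph{Galois} if
$\varphi$ and $\ol{\can}$ are invertible. Equivalently, $\varphi$ is
invertible and $\Gamma$ is an equalizer in $\Hom(B,B)$.

Suppose that this is so. As $\gamma$ is colinear on both sides by
coassociativity, $E$ is identified with the bicomodule $d$. The cotensor
product $x\bullet^dE$ is then the equalizer of the pair in $F_x$, which
is $x$ by Lemma~\ref{le:split}. Finally, $E$ is \emph{left $y$--pure}
when $y\Gamma$ is an equalizer in $\Hom(\Omega,B)$. The conditions of
\cite[Theorem 3.13]{GV} are (i) and the following.
\begin{itemize}
\item[(ii$'$)] $\varphi$ is invertible, and $\qQ$ preserves the
equalizers \eqref{eq:cotensor} and reflects isomorphisms.
\item[(iii$'$)] $(p,q)$ is Galois, $\qQ$ preserves the equalizers
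\eqref{eq:cotensor}, and the comodules $(xq)\bullet^c(pd)$ and
$x\bullet^dE$ are isomorphic for all $x\in\Rcom(\Omega,\dd)$.
\item[(iv$'$)] $(p,q)$ is Galois, $\qQ$ preserves the equalizers
\eqref{eq:cotensor}, and $E$ is left $y$--pure for all $y:\Omega\to B$.
\end{itemize}

\begin{definition}
A class $\Oo$ of $0$--cells \emph{detects equalizers at} a $0$--cell $X$
if a fork $F$ in $\Hom(X,X)$ is an equalizer whenever $yF$ is an
equalizer in $\Hom(\Omega,X)$ for all $\Omega\in\Oo$ and all
$y:\Omega\to X$.
\end{definition}

Any class containing $X$ has this property, as one may take $y=1_X$. So
the next theorem applies in particular when the conditions are read for
all $\Omega$ at once.

\begin{theorem}\label{th:original}
Let $(p,q):\dd\to\cc$ be a comonad-morphism with adjunction, and let
$\Oo$ be a class of $0$--cells at which the equalizer condition holds.
\begin{enumerate}[(1)]
\item For each $\Omega\in\Oo$, each of {\rm(ii$'$)}, {\rm(iii$'$)} and
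{\rm(iv$'$)} implies {\rm(i)}.
\item Suppose that {\rm(i)} holds throughout $\Oo$. If $\Oo$ detects
equalizers at $A$, then {\rm(ii$'$)} holds throughout $\Oo$. If it also
detects equalizers at $B$, and the forks \eqref{eq:cotensor} are
equalizers in $\Hom(\Omega,B)$ for $\Omega\in\Oo$, then so do
{\rm(iii$'$)} and {\rm(iv$'$)}.
\end{enumerate}
\end{theorem}

\begin{proof}
\ul{(1)}. Plainly (ii$'$) implies (ii), and (iii$'$) implies (iii)
because $x\bullet^dE\cong x$. Assume (iv$'$). Then (W) holds, so $\nu$
is invertible. We argue in $\Hom(\Omega,B)$. For every comodule $z$, the
$2$--cell $RL\rho^z\circ\chi_z=z\gamma\circ\rho^z$ is monic, so $\chi_z$
is monic. Therefore $e_n=R\nu_n\circ\chi_{\pP n}$ is monic. For
$n=\qQ(yd)$, the $2$--cell $e_n$ factors through the equalizer
$y\gamma$, while $y\gamma=e_n\circ\zeta_{yd}$. These two monomorphisms
thus factor through each other, so $\zeta_{yd}$ is invertible and (iv)
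holds. In all three cases Theorem~\ref{th:main} gives (i).

\ul{(2)}. By Theorem~\ref{th:main}, (ii), (iii) and (iv) hold throughout
$\Oo$. An arrow $f$ is invertible if and only if $(f;1,1)$ is an
equalizer. So detection at $A$ shows that $\varphi$ is invertible, which
gives (ii$'$). Each $y\Gamma$ is isomorphic to a fork
\eqref{eq:cotensor}. Under the further hypotheses it is therefore an
equalizer in $\Hom(\Omega,B)$, and then $\Gamma$ is an equalizer in
$\Hom(B,B)$. This gives (iv$'$), and
$\pP\qQ x\cong x\cong x\bullet^dE$ gives (iii$'$).
\end{proof}

The left $dd$--purity of $E$, which \cite{GV} assumes for (iii$'$) and
(iv$'$), has not been used.

\subsection{Separable functors}

Given a functor $H$ on $\Rcom(\Omega,\dd)$, the functor $L$ is
\emph{$H$--separable} if there is a natural transformation
$\xi:HRL\to H$ with $\xi\circ H\chi=1$. (We take the criterion of
\cite[Theorem 2.7]{CM} as the definition.) The next result contains the
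Joyal-Tierney theorem of \cite[Theorem 3.23]{GV}, where $\ol{\can}$ is
in addition assumed invertible in part (2).

\begin{theorem}\label{th:JT}
Let the equalizer condition hold at $\Omega$ and let $\varphi$ be
$\Omega$--invertible. Let $H$, $H'$ and $\qQ'$ be functors with
$\qQ'H=H'L$. Assume that $L$ is $H$--separable, that $H$ preserves the
equalizers \eqref{eq:cotensor}, and that $H'$ reflects isomorphisms.
\begin{enumerate}[(1)]
\item The functor $\pP$ is fully faithful.
\item If $H$ reflects isomorphisms, then $\qQ$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
\ul{(1)}. Write \eqref{eq:cotensor} as $(e;f,g)$, so that
$f=R(n\varphi)\circ\chi_{Rn}$ and $g=R\rho^n$. Put
\[
s=(n\varphi)^{-1}\circ\rho^n,\qquad
t=\xi_{Rn}\circ HR\bigl((n\varphi)^{-1}\bigr).
\]
Then $t\circ Hf=1$ and $t\circ Hg=\xi_{Rn}\circ HRs$. As $nc\varphi$ is
invertible, \eqref{eq:ladder} gives $Lf\circ s=Lg\circ s$. By the
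naturality of $\xi$,
\[
Hf\circ t\circ Hg=\xi_{R(nc)}\circ HR(Lf\circ s)
=\xi_{R(nc)}\circ HR(Lg\circ s)=Hg\circ t\circ Hg.
\]
Hence $t\circ Hg=He\circ r$ for some $r$. From
$He\circ r\circ He=t\circ Hf\circ He=He$ we get $r\circ He=1$. So
$(He;Hf,Hg)$ is split, and so is its image under $\qQ'$. Thus $H'$ sends
both rows of \eqref{eq:ladder} to split forks. By $(*)$, $H'\nu_n$ is
invertible, and therefore so is $\nu_n$.

\ul{(2)}. Let $h:x\to x'$ be such that $\qQ h$ is invertible. By the
naturality of $\xi$ and $\chi$, the morphism
$\xi_x\circ(HRLh)^{-1}\circ H\chi_{x'}$ is inverse to $Hh$. So $h$ is
invertible, and condition (ii) of Theorem~\ref{th:main} holds.
\end{proof}

\section{Examples}\label{se:examples}

\subsection{Corings and comonads on categories}

In the bicategory $\Bim(k)$ of $k$--algebras and bimodules, the single
$0$--cell $k$ detects equalizers at every algebra $X$, because
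composition with ${}_kX_X$ only forgets the left action. In $\CAT$ the
terminal category detects equalizers, because a pointwise equalizer of
functors is an equalizer. In both cases Theorem~\ref{th:original} is a
statement about ordinary categories of comodules.

In $\CAT$, take $\dd$ trivial, $c=pq$ the comonad of the adjunction, and
$\alpha=\eta q$. Then $\varphi=1$, the functor $\qQ$ is the comparison
functor, and (i)$\Leftrightarrow$(ii) is Beck's theorem.

\subsection{A coalgebra with torsion}

The detection hypothesis in Theorem~\ref{th:original}(2) cannot be
omitted. In $\Bim(\ZZ)$ let $A=B=\ZZ$, and let $p$, $q$ and $d$ be the
identity $1$--cell. Let $c=\ZZ g\oplus(\ZZ/2\ZZ)t$, with
\[
\Delta_c(g)=g\otimes g,\quad \Delta_c(t)=g\otimes t+t\otimes g,\quad
\varepsilon_c(g)=1,\quad\varepsilon_c(t)=0,
\]
and let $\alpha:\ZZ\to c$ send $1$ to $g$. Take $\Omega=\QQ$. Then
$\Rcom(\Omega,\dd)=\Hom(\Omega,B)$ is the category of rational vector
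spaces, so the equalizer condition holds. The equalizer $E$ exists and
is trivially left $dd$--pure.

For a rational vector space $m$ we have $m\otimes\ZZ/2\ZZ=0$, so its
only $\cc$--coaction is $v\mapsto v\otimes g$. Thus $\qQ$ is an
isomorphism of categories. But $\varphi=\alpha$ is not surjective, so
(ii$'$), (iii$'$) and (iv$'$) all fail.

\subsection{An idempotent comonad}

The hypothesis that the forks \eqref{eq:cotensor} be equalizers in
$\Hom(\Omega,B)$ cannot be omitted either, even when (i) holds for every
$\Omega$. We work in $\CAT$. Let $B$ be the category of sets with a new
initial object $\bot$ adjoined, which receives no arrow from any set.
Let $B_0$ be the full subcategory of all objects other than $\emptyset$.
It is isomorphic to the category of sets, with $\bot$ in the role of the
empty set. The coreflection onto $B_0$ is an idempotent comonad $d$,
which sends $\emptyset$ to $\bot$ and fixes all other objects.

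Let $A$ be the category of pointed sets. Let $q:B\to A$ adjoin a base
point, with $q(\bot)=q(\emptyset)$. Its right adjoint $p$ forgets the
base point. We have $dq=q$ and $\varepsilon_dq=1$, so $c=pq$ and
$\alpha=\eta q$ define a comonad-morphism with adjunction.

Every pointed set has exactly one $c$--coaction: it sends the base point
to the new base point and fixes the other elements. A pointed map is
colinear if and only if it sends no other element to the base point.
Hence $q$ induces an equivalence from $B_0$ to the category of
$c$--coalgebras. For every $\Omega$, the category $\Rcom(\Omega,\dd)$
consists of the functors $\Omega\to B_0$, so it has equalizers, and
$\qQ$ is composition with this equivalence. Thus (i) holds for every
$\Omega$.

The category $B$ has equalizers, computed as usual for maps of sets. So
$E$ exists pointwise and is left $y$--pure for all $y$, including
$y=dd$. At the object $\emptyset$, the pair in $\Gamma$ consists of the
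two maps from a one-element set to a two-element set. Therefore
$E(\emptyset)=\emptyset$, whereas $d(\emptyset)=\bot$. So $\ol{\can}$ is
not invertible, and (iii$'$) and (iv$'$) fail. Conditions (iii) and (iv)
of Theorem~\ref{th:main} hold both here and in the previous example.

\end{document}
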